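\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\hat{\mathcal{P}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cone}{\overline{c}_1}
\DeclareMathOperator{\supp}{supp}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\Large\textsc{A Short Proof of the Representation Theorems\\ for Choice Bracketing under Risk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker who faces two risks may evaluate them separately, or may disregard how they are correlated. \citet{Z21} characterizes the resulting preferences by weakening the independence axiom. We give a short proof of both of Zhang's representation theorems, using no result from utility theory other than the mixture space theorem. The idea is to place the cardinal scales of the conditional preferences on one utility line and glue them together. Two clauses of the original statements need to be amended, as we show by example: the index $w$ need not be bounded when an outcome interval is unbounded, and the sets $H_i$ are unique only after a normalization.
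\end{abstract}

\section{Introduction}

Someone who holds two risky positions can simplify her problem in two ways. She can replace a position by its certainty equivalent before looking at the other one, which is narrow bracketing. She can also treat the positions as independent when they are not, which is correlation neglect. \citet{Z21} proves that a few weak forms of independence leave room for exactly five families of preferences, built from expected utility and these two heuristics. Theorem 1 of that paper assumes correlation neglect. Theorem 2, the general result, does not.

The original proof passes through more than two dozen lemmas. It extends independence from small sets of lotteries to large ones several times, invokes the multilinear utility theorem, enlarges the preference to temporal lotteries, and ends with a differentiability argument. We prove both theorems with seven lemmas, and the only other tool from utility theory is the mixture space theorem.

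Three observations account for the savings. First, every passage from local to global can be made on the real line of utility levels, so a single gluing lemma serves both theorems. Second, if neither source is narrowly bracketed, narrow bracketing is confined to the zero set of a nonzero affine function. This rules out all hybrid models at once. Third, once utility is additive over the outcomes of source 1, a two-line functional equation decides between expected utility and backward induction.

We keep the axioms and the domain of \citet{Z21}, including unbounded outcome intervals. Two clauses of the conclusions are false as printed, and we prove them in corrected form. In the bracketing representations, $w$ need only be bounded in one variable at a time; this changes nothing when the outcome space is compact. The sets $H_i$ are unique only if they are taken to be minimal. Section \ref{sec:disc} gives the counterexamples.

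\head{Related Literature.} The closest work is \citet{Z21} itself, and we know of no other proof of its theorems. We retain its division into cases according to which sources are bracketed, and its use of narrowly indifferent lotteries to obtain independence locally. We also retain its route to a formula in the style of \citet{KP78}, in which a correlation-sensitive pair of lotteries is shifted and given vanishing weight. A shift cannot move an atom at the largest outcome, a case that the original argument does not treat. We handle it in Lemma \ref{lem:replace}. \citet{KZ26} study many sources, each with a compact outcome interval, under different axioms. With two sources their model gives joint, separate or recursive evaluation, so it does not cover the general EU-CN form below. Their paper partly subsumes a 2023 paper by Zhang, which we have not seen.

Several of our devices are classical. Measuring utility along a monotone path goes back to \citet{W43}. Patching cardinal scales on overlaps is familiar from multilinear utility \citep{F82} and from additive representations \citep{CW93}. Lemma \ref{lem:pexider} is a local form of Pexider's equation \citep{A66}. We prove the versions that we use.

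\section{Primitives}

For $i=1,2$, let $X_i=[\underline c_i,\overline c_i]\cap\bR$ be a nondegenerate, possibly unbounded, closed interval containing $0$. Put $X=X_1\times X_2$. Let $\cP$ and $\cL_i$ be the sets of finitely supported probability measures on $X$ and $X_i$, with the topology of weak convergence. We identify an outcome with its point mass. A lottery $P\in\cP$ has marginals $P_1,P_2$ and conditionals $P_{2|x}$, $P_{1|y}$. The product of $p\in\cL_1$ and $q\in\cL_2$ is written $(p,q)$, and $\hP\cong\cL_1\times\cL_2$ is the set of product lotteries.

The primitive is a binary relation $\succsim$ on $\cP$. It induces conditional preferences $\succsim_{1|q}$ on $\cL_1\times\{q\}$ and $\succsim_{2|p}$ on $\{p\}\times\cL_2$, which we regard as relations on $\cL_1$ and $\cL_2$. The \emph{narrow preferences} are $\succsim_1\,=\,\succsim_{1|0}$ and $\succsim_2\,=\,\succsim_{2|0}$. A pair $P,R\in\hP$, or the segment joining them, is \emph{narrow} if $P_i=R_i$ and $P_{-i}\sim_{-i}R_{-i}$ for some $i$, where $-i$ is the other source.

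We write $P\perp Q$ if $\supp P_1\cap\supp Q_1=\emptyset$. For $\epsilon,\epsilon'\ge0$, the \emph{shift} $P*(\epsilon,\epsilon')$ is the image of $P$ under $(x,y)\mapsto(\min\{x+\epsilon,\overline c_1\},\min\{y+\epsilon',\overline c_2\})$.

\section{Representations}

A function is \emph{regular} if it is continuous, strictly increasing and bounded. For regular $v$ on $X_i$, let $CE_v(p)=v^{-1}(\sum_x v(x)p(x))$. A continuous, strictly increasing $w:X\to\bR$ is \emph{$1$-regular} if $w(\cdot,y)$ is bounded for each $y$, and \emph{$2$-regular} if $w(x,\cdot)$ is bounded for each $x$. When $X$ is compact, both notions coincide with regularity.

\begin{definition}
Let $v_1,v_2$ be regular. The relation $\succsim$ has an EU, EU-CN, BIB or GBIB-CN representation if it is represented by the corresponding function:
\begin{align*}
V^{EU}(P)&=\textstyle\sum_{x,y}w(x,y)P(x,y),\\
V^{EU\text{-}CN}(P)&=\textstyle\sum_{x,y}w(x,y)P_1(x)P_2(y),\\
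V^{BIB}(P)&=\textstyle\sum_x w(x,CE_{v_2}(P_{2|x}))P_1(x),\\
V^{GBIB\text{-}CN}(P)&=\begin{cases}
w(CE_{v_1}(P_1),CE_{v_2}(P_2))&\text{if }CE_{v_2}(P_2)\notin H_2,\\
\sum_x w(x,CE_{v_2}(P_2))P_1(x)&\text{if }CE_{v_2}(P_2)\in H_2.
\end{cases}
\end{align*}
The index $w$ is regular in the first two and $1$-regular in the last two. The set $H_2$ is relatively open in $X_2$ and excludes $0$, and $w(\cdot,y)$ is a positive affine transformation of $v_1$ at each point $y$ of its relative boundary $\partial H_2$. We call $H_2$ \emph{minimal} if $w(\cdot,y)$ is such a transformation for no $y\in H_2$. Exchanging the sources in BIB and GBIB-CN defines FIB and GFIB-CN, the latter with a set $H_1\subseteq X_1$.
\end{definition}

The names are those of \citet{Z21}. BIB and FIB stand for backward and forward induction bracketing, G for generalized, and CN for correlation neglect.

\section{Axioms}

The first four axioms are common to both theorems. Throughout, $\alpha\in(0,1)$.

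\head{Axiom Weak Order (WO):} $\succsim$ is complete and transitive.

\head{Axiom Monotonicity (M):} Let $z\in X$ and $P\neq z$. If every point of $\supp P$ is coordinatewise at least $z$, then $P\succ z$. If every point is at most $z$, then $z\succ P$.

\head{Axiom Weak Continuity (WC):} For all $P,Q,R\in\cP$:
\begin{enumerate}
\item[(i)] the sets $\{S\in\hP:S\succ Q\}$ and $\{S\in\hP:Q\succ S\}$ are open in $\hP$;
\item[(ii)] the sets of $\lambda$ with $\lambda P+(1-\lambda)R\succ Q$ and with $Q\succ\lambda P+(1-\lambda)R$ are open in $[0,1]$;
\item[(iii)] if $\epsilon_n,\epsilon_n'>0$ tend to $0$ and $P*(\epsilon_n,\epsilon_n')\succsim Q$ for all $n$, then $P\succsim Q$, and likewise for $\precsim$.
\end{enumerate}

\head{Axiom Weak Independence (WI):}
\begin{enumerate}
\item[(i)] for each conditional preference $\succsim'$, $p\succ'q$ implies $\alpha p+(1-\alpha)r\succ'\alpha q+(1-\alpha)r$;
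\item[(ii)] if $P,R$ and $Q,S$ are narrow pairs with $P\succ Q$ and $R\sim S$, then $\alpha P+(1-\alpha)R\succ\alpha Q+(1-\alpha)S$.
\end{enumerate}

\subsection{Correlation Neglect}

\noindent{\bf Axiom Correlation Neglect (CN):} $P\sim(P_1,P_2)$ for all $P\in\cP$.

\begin{theorem}\label{thm:cn}
For a binary relation $\succsim$ on $\cP$, the following are equivalent:

i). $\succsim$ satisfies WO, M, WC, WI and CN;

ii). $\succsim$ has an EU-CN, a GBIB-CN or a GFIB-CN representation.

\noindent The set $H_i$ can be chosen minimal and is then unique. The indices $v_1,v_2$, and $w$ in EU-CN, are unique up to positive affine transformations.
\end{theorem}

\subsection{Correlation Sensitivity}

Call $P,Q$ a \emph{sensitive pair} if they have the same marginals and $P\succ Q$. Under WO, such a pair exists exactly when CN fails.

\head{Axiom Correlation Consistency (CC):} If $P,Q$ is a sensitive pair, $R\sim S$, $P\perp R$ and $Q\perp S$, then $\alpha P+(1-\alpha)R\succ\alpha Q+(1-\alpha)S$.

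\begin{theorem}\label{thm:main}
For a binary relation $\succsim$ on $\cP$, the following are equivalent:

i). $\succsim$ satisfies WO, M, WC, WI and CC;

ii). $\succsim$ has an EU, BIB, EU-CN, GBIB-CN or GFIB-CN representation.

\noindent The set $H_i$ can be chosen minimal and is then unique. The indices $v_1,v_2$, and $w$ in EU, EU-CN and BIB, are unique up to positive affine transformations.
\end{theorem}

The first four axioms treat the sources symmetrically, so exchanging the sources gives the following.

\begin{corollary}
Theorem \ref{thm:main} holds with FIB in place of BIB if $\perp$ in Axiom CC refers to the supports in source $2$.
\end{corollary}

\section{Proof Sketch}

Fix a utility function $U$. A \emph{section} is a set of product lotteries with one marginal held fixed. The preference on each section is expected utility, so each section puts a cardinal scale on the interval of values that $U$ takes there. A section is \emph{broad} if it distinguishes two narrowly indifferent marginals. Axiom WI(ii) says that the scales of broad sections agree where they overlap, and agreeing scales can be glued into one.

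If broad sections occur in at most one direction, the glued scale gives GBIB-CN or GFIB-CN. If they occur in both directions, they are dense. All sections then agree, and the glued scale gives EU-CN. This proves Theorem \ref{thm:cn}.

For Theorem \ref{thm:main}, suppose that CN fails. Then CC allows one part of a mixture to be replaced by an indifferent lottery, provided that supports in source 1 stay disjoint. This makes the sections with a sure outcome in source 2 agree, and gluing yields $V(P)=\sum_xP_1(x)V(x,P_{2|x})$. If $\succsim_{2|x}$ does not depend on $x$, this is BIB. Otherwise WI(i), applied to an even mixture of two outcomes $x,x'$, forces EU.

\section{Discussions}\label{sec:disc}

\citet{Z21} requires $w$ to be regular in every representation, and asserts that $H_i$ is unique without requiring minimality. Neither can be maintained.

\begin{exam}
Let $X_2$ be unbounded, and let $a:X_1\to(0,1)$ and $b:X_2\to(0,1)$ be regular. Put
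\[w(x,y)=y+a(x)+b(y)a(x)^2,\quad v_1=w(\cdot,0),\quad v_2=b,\quad H_2=X_2\setminus\{0\}.\]
This GBIB-CN preference satisfies all the axioms of both theorems, by their necessity parts. It has $\succsim_{1|y}\,\neq\,\succsim_1$ for every $y\neq0$, so it has no GFIB-CN representation. Any other listed representation, with index $w'$, must be affine on $\cL_1\times\{y\}$ for each $y\ne0$. By Step 5 of the proof of Theorem \ref{thm:cn}, $w'$ is then a positive affine transformation of $w$ on $X_1\times Y$, where $Y$ is an unbounded component of $H_2$. Hence $w'$ is unbounded. The same construction, with the sources exchanged, applies when $X_1$ is unbounded.
\end{exam}

\begin{exam}
If $w(x,y)=v_1(x)+v_2(y)$, the two branches of GBIB-CN coincide. Every open $H_2$ that excludes $0$ then gives the same preference.
\end{exam}

\section{Conclusion}

Both representation theorems come down to asking which conditional preferences share a cardinal scale. With minimal sets $H_i$, the original statements are correct exactly when $X$ is compact. In general they hold with $1$- or $2$-regular $w$ in the bracketing representations.

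\begin{thebibliography}{9}
\bibitem[Acz\'el(1966)]{A66} Acz\'el, J. (1966): \emph{Lectures on Functional Equations and Their Applications}, Academic Press.
\bibitem[Chateauneuf and Wakker(1993)]{CW93} Chateauneuf, A. and P. Wakker (1993): ``From Local to Global Additive Representation,'' \emph{Journal of Mathematical Economics}, 22, 523--545.
\bibitem[Fishburn(1970)]{F70} Fishburn, P. C. (1970): \emph{Utility Theory for Decision Making}, Wiley.
\bibitem[Fishburn(1982)]{F82} Fishburn, P. C. (1982): \emph{The Foundations of Expected Utility}, Reidel.
\bibitem[Herstein and Milnor(1953)]{HM53} Herstein, I. N. and J. Milnor (1953): ``An Axiomatic Approach to Measurable Utility,'' \emph{Econometrica}, 21, 291--297.
\bibitem[Ke and Zhang(2026)]{KZ26} Ke, S. and M. Zhang (2026): ``Decision Making Under Multidimensional Risk,'' arXiv:2608.05043.
\bibitem[Kreps and Porteus(1978)]{KP78} Kreps, D. M. and E. L. Porteus (1978): ``Temporal Resolution of Uncertainty and Dynamic Choice Theory,'' \emph{Econometrica}, 46, 185--200.
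\bibitem[Wold(1943)]{W43} Wold, H. (1943): ``A Synthesis of Pure Demand Analysis,'' \emph{Skandinavisk Aktuarietidskrift}, 26.
\bibitem[Zhang(2021)]{Z21} Zhang, M. (2021): ``A Theory of Choice Bracketing under Risk,'' arXiv:2102.07286, version dated August 24, 2021.
\end{thebibliography}

\section*{Appendix: Omitted Proofs}

We abbreviate ``positive affine transformation'' to p.a.t. We use the \emph{mixture space theorem} \citep{HM53} in the form of \citet[Chapter 8]{F70}. Suppose that a weak order on a convex set satisfies the implication in WI(i), and that whenever $p\succ q\succ r$, some proper mixture of $p$ and $r$ is strictly better than $q$ and some is strictly worse. Then the order has an affine representation, unique up to a p.a.t. We also use two elementary facts.

\begin{fact}\label{f:mid}
Let $f$ be continuous on an interval. Suppose that for each interior point $c$, we have $f(c+\delta)+f(c-\delta)=2f(c)$ for all small enough $\delta$. Then $f$ is affine.
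\end{fact}

Indeed, subtract the chord from $f$ on a compact subinterval. If the difference had a positive maximum, the hypothesis would fail at its smallest maximizer. A negative minimum is excluded in the same way.

\begin{fact}\label{f:mix}
Let $\ell$ be affine on a convex set, let $c$ be interior to its range, and let $M$ be any point of the set. Then $c=\ell(\epsilon M+(1-\epsilon)T)$ for some point $T$ and some $\epsilon\in(0,1)$.
\end{fact}

Indeed, $(c-\epsilon\ell(M))/(1-\epsilon)$ is in the range of $\ell$ for small $\epsilon$.

\subsection*{Proof of Theorem \ref{thm:cn}}

\noindent $ii)\Rightarrow i)$. Axioms WO and CN are clear. It suffices to check that the representing function $V$ is continuous, satisfies M and WI(i), and is affine on narrow segments. Continuity gives WC, and the last property gives WI(ii). For EU-CN all of this is immediate.

For GBIB-CN, write $V(P)=F(P_1,CE_{v_2}(P_2))$, where $F(p,y)$ equals $\sum_xw(x,y)p(x)$ for $y\in H_2$ and $w(CE_{v_1}(p),y)$ otherwise. Both formulas are continuous in $(p,y)$, the first because $w$ is bounded on $X_1\times K$ for compact $K$. Both are strictly increasing in $y$, and they coincide on $\partial H_2$. So $F$ is continuous. It is also strictly increasing in $y$, since a point of $\partial H_2$ lies between any point of $H_2$ and any point outside it. Each $F(\cdot,y)$ is a strictly increasing function of an expected utility with a strictly increasing index. This gives M and WI(i), and shows that $v_i$ is an index for $\succsim_i$. On a narrow segment $V$ is constant, unless the second marginal is fixed and has its certainty equivalent in $H_2$. In that case $V$ is affine. GFIB-CN is symmetric.

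\medskip
\noindent $i)\Rightarrow ii)$. Steps 1--4 do not use CN. They show that the restriction of $\succsim$ to $\hP$ has one of the three representations, and CN extends it to $\cP$. Step 5 proves uniqueness.

\head{Step 1: A utility function and the scales of sections.}

\begin{lemma}\label{lem:U}
The relation $\succsim$ has a bounded representation $U$ whose range $J=U(\cP)=U(X)$ is an interval. It is continuous on $\hP$ and along every segment of $\cP$, and $U(P*(\epsilon,0))\to U(P)$ as $\epsilon\downarrow0$.
\end{lemma}

\begin{proof}
For $t\in X_1\cup X_2$, let $\gamma(t)$ be the point of $X$ nearest to $(t,t)$. By M, this continuous path is strictly increasing in preference, and each $P$ lies in preference between two of its points. By WC(i) and connectedness, $P\sim\gamma(t)$ for exactly one $t$. Put $U(P)=\arctan t$. Each level in $J$ is attained by a lottery, so the three parts of WC say that $U$ is continuous on $\hP$, that it is continuous along segments, and that $U(P*(\epsilon,\epsilon'))\to U(P)$ as $\epsilon,\epsilon'\downarrow0$. The last claim follows, because $U(P*(\epsilon,0))=\lim_{\eta\downarrow0}U(P*(\epsilon+\eta,\eta))$.
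\end{proof}

A \emph{section} is a set $\sigma=\cL_1\times\{q\}$ or $\sigma=\{p\}\times\cL_2$. Its range $I_\sigma=U(\sigma)$ is an interval. By the mixture space theorem there is a strictly increasing $\phi_\sigma$ on $I_\sigma$, the \emph{scale} of $\sigma$, such that $\ell=\phi_\sigma\circ U$ is affine on $\sigma$. The scale maps an interval onto an interval, so it is continuous, and hence so is $\ell$. The scale is also bounded: if $|\ell(x_n)|\geq n^2$ for sure outcomes $x_n$ of the free source, then $\ell$ diverges along $\frac1n\delta_{x_n}+(1-\frac1n)\delta_0\to\delta_0$. When the fixed marginal is a sure outcome, the index of $\ell$ is therefore regular, by M. In particular $\succsim_i$ has a regular index $v_i$.

Write $I_y$ and $\phi_y$ for the range and scale of $\cL_1\times\{y\}$. Then $I_y=U(X_1\times\{y\})$ is nondegenerate, and its endpoints are nondecreasing in $y$. The set $U(\operatorname{int}X_1\times X_2)$ is a dense subinterval of $J$, so
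\begin{equation}\label{eq:cover}
\text{every interior point of $J$ is interior to some $I_y$.}
\end{equation}

Two sections $\sigma,\tau$ \emph{agree} if $\phi_\tau$ is a p.a.t. of $\phi_\sigma$ on $I_\sigma\cap I_\tau$. For $a,b\in I_\sigma$, let
\[m_\sigma(a,b)=\phi_\sigma^{-1}\big(\tfrac12\phi_\sigma(a)+\tfrac12\phi_\sigma(b)\big).\]
This is the utility of the even mixture of any two members of $\sigma$ with utilities $a$ and $b$. Agreement implies $m_\sigma=m_\tau$ on $I_\sigma\cap I_\tau$. Conversely, by Fact \ref{f:mid} applied to $\phi_\tau\circ\phi_\sigma^{-1}$, the sections agree if $m_\sigma(a,b)=m_\tau(a,b)$ for all $a,b$ near any given interior point of $I_\sigma\cap I_\tau$.

\head{Step 2: Broad sections agree.}

A section is \emph{broad} if it contains a narrow pair $P\not\sim R$. Let $B_1$ be the set of $p$ for which $\{p\}\times\cL_2$ is broad, and $B_2$ the set of $q$ for which $\cL_1\times\{q\}$ is broad. Both sets are open, by continuity. A section is a \emph{limit of broad sections} if its fixed marginal lies in the closure of the corresponding $B_i$.

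\begin{lemma}\label{lem:agree}
Any two limits of broad sections agree.
\end{lemma}

\begin{proof}
First let $\sigma,\tau$ be broad, and let $t$ be interior to $I_\sigma\cap I_\tau$. Take a narrow segment in $\sigma$ on which $U$ is not constant. By Fact \ref{f:mix}, we can mix it with a point of $\sigma$ so that its midpoint has utility $t$. The new segment is narrow, and its range contains a neighborhood of $t$. The same holds in $\tau$. So for $a>b$ near $t$ there are narrow pairs $P,R\in\sigma$ and $Q,S\in\tau$ with $U(P)=U(Q)=a$ and $U(R)=U(S)=b$. For $Q'$ strictly between $Q$ and $S$ we have $P\succ Q'$, and WI(ii) gives $\frac12P+\frac12R\succ\frac12Q'+\frac12S$. Letting $Q'\to Q$ yields $m_\sigma(a,b)\geq m_\tau(a,b)$. By symmetry equality holds, so $\sigma$ and $\tau$ agree.

It remains to show that $m_{\sigma_n}(a,b)\to m_\sigma(a,b)$ when $\sigma_n\to\sigma$ and $a,b$ are interior to $I_\sigma$. Say $\sigma_n=\cL_1\times\{q_n\}$ and $q_n\to q$. Choose $p,p'$ with $U(p,q)<a,b<U(p',q)$. For large $n$ the same inequalities hold with $q_n$. Then there are unique mixtures of $p$ and $p'$ that have utilities $a$ and $b$ when paired with $q_n$. By continuity and compactness of the segment, they converge to the corresponding unique mixtures for $q$. The utilities of their midpoints converge as well.
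\end{proof}

\head{Step 3: Agreeing scales can be glued.}

\begin{lemma}\label{lem:glue}
Let $C\subseteq X_2$ be closed, and suppose that the sections $\cL_1\times\{y\}$, $y\in C$, agree pairwise. Then there is a continuous, strictly increasing $\phi$ on $J$ such that $V=\phi\circ U$ is affine on each of them, and $w=V|_X$ is $1$-regular.
\end{lemma}

\begin{proof}
If $C=\emptyset$, take $V=U$. Otherwise extend each bounded scale $\phi_y$ continuously to the closure $\overline{I_y}$. By continuity of $U$, the ranges $I_y$ for $y$ near a given point contain a common nondegenerate interval. So we can cut $X_2$ into compact intervals, finitely many in any bounded region, such that the ranges within each piece contain a common nondegenerate interval. In each piece that meets $C$, mark the least and the greatest point of $C$. List the marked points in increasing order as $y_k$, indexed by consecutive integers including $0$. Put $\overline{I_{y_k}}=[a_k,b_k]$, and recall that $a_k$ and $b_k$ are nondecreasing.

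Set $\phi=\phi_{y_0}$ on $[a_0,b_0]$. Suppose that $\phi$ has been defined up to $b_k$ and is a p.a.t. of $\phi_{y_k}$ on $[a_k,b_k]$. If $a_{k+1}<b_k$, agreement makes $\phi$ a p.a.t. of $\phi_{y_{k+1}}$ on $[a_{k+1},b_k]$, and we continue with that formula up to $b_{k+1}$. Otherwise we continue with slope one up to $a_{k+1}$, and then with a translate of $\phi_{y_{k+1}}$. If there is a last marked point, we finish with slope one. If there is none, then $y_k\to\infty$, so each $I_y$ is bounded above by some $b_k$. Proceed downward in the same way. Now $\phi$ is continuous and strictly increasing on an interval containing every $\overline{I_y}$, so $w$ is $1$-regular.

Each $y\in C$ lies between the marked points $y'\le y''$ of its piece, so $I_y\subseteq\overline{I_{y'}}\cup\overline{I_{y''}}$. By agreement, $\phi$ is a p.a.t. of $\phi_y$ on $I_y\cap\overline{I_{y'}}$ and on $I_y\cap\overline{I_{y''}}$. These sets share a nondegenerate interval, so the two transformations are the same.
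\end{proof}

The function $V$ inherits the continuity properties in Lemma \ref{lem:U}.

\head{Step 4: The three representations.}

\emph{Suppose that $B_1=\emptyset$.} Then $(p,q)\sim(p,CE_{v_2}(q))$ for all $p,q$. Let $H_2=\{y\in X_2:\delta_y\in B_2\}$, an open set that excludes $0$. For $y\notin H_2$ we have $(p,y)\sim(CE_{v_1}(p),y)$, so $H_2=\{y:\ \succsim_{1|y}\,\neq\,\succsim_1\}$. By Lemma \ref{lem:agree}, we may apply Lemma \ref{lem:glue} with $C=\overline{H_2}$. It gives
\[V(p,y)=\textstyle\sum_xw(x,y)p(x)\ \text{ for }y\in\overline{H_2},\qquad V(p,y)=w(CE_{v_1}(p),y)\ \text{ for }y\notin H_2.\]
For $y\in\overline{H_2}$, the function $w(\cdot,y)$ is an index for $\succsim_{1|y}$. Hence it is a p.a.t. of $v_1$ for every $y\in\partial H_2$ and for no $y\in H_2$. This is GBIB-CN with minimal $H_2$. Symmetrically, $B_2=\emptyset$ gives GFIB-CN.

\emph{Suppose that $B_1$ and $B_2$ are both nonempty.}

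\begin{lemma}\label{lem:dense}
In this case each $B_i$ is dense in $\cL_i$.
\end{lemma}

\begin{proof}
Take $p_0\in B_1$, $q_0\in B_2$, and $r\sim_1r'$ with $(r,q_0)\not\sim(r',q_0)$. For small $\epsilon>0$, both $p=(1-\epsilon)p_0+\epsilon r$ and $p'=(1-\epsilon)p_0+\epsilon r'$ lie in $B_1$. Also $p\sim_1p'$ and $(p,q_0)\not\sim(p',q_0)$. Note that $q\in B_2$ whenever $U(p,q)\ne U(p',q)$. So if the sections $\{p\}\times\cL_2$ and $\{p'\}\times\cL_2$ have disjoint ranges, then $B_2=\cL_2$. Otherwise, by Lemma \ref{lem:agree}, their scales can be normalized to form one strictly increasing function $\psi$ on the union of the ranges. Then
\[D(q)=\psi(U(p,q))-\psi(U(p',q))\]
is affine in $q$, and $D(q_0)\neq0$. On any segment ending at $q_0$, it vanishes at most once. So the set $\{D\neq0\}\subseteq B_2$ is dense. The argument for $B_1$ is symmetric.
\end{proof}

By Lemmas \ref{lem:agree} and \ref{lem:dense}, all sections agree. Apply Lemma \ref{lem:glue} with $C=X_2$. For any section $\sigma$, statement \eqref{eq:cover} shows that $\phi\circ\phi_\sigma^{-1}$ is affine near each interior point of its domain. Hence it is affine, and $V$ is affine on every section. Therefore $V(p,q)=\sum_{x,y}w(x,y)p(x)q(y)$.

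Such a $w$ is bounded. Normalize $w(0,0)=0$. If $w$ is unbounded above, choose $x_n,y_n\geq0$ with $w(x_n,y_n)\geq n^3$. The product of $\frac1n\delta_{x_n}+(1-\frac1n)\delta_0$ and $\frac1n\delta_{y_n}+(1-\frac1n)\delta_0$ tends to $(0,0)$ but has value at least $n$, contradicting continuity. The lower bound is similar. This is EU-CN.

\head{Step 5: Uniqueness.}

Each $v_i$ is an index for $\succsim_i$, so it is unique up to a p.a.t. In any GBIB-CN representation, $\succsim_{1|y}$ has index $v_1$ for $y\notin H_2$ and index $w(\cdot,y)$ for $y\in H_2$. So $H_2$ contains $\{y:\ \succsim_{1|y}\,\neq\,\succsim_1\}$, with equality if it is minimal. The same holds for $H_1$.

Finally, suppose that two representations, with indices $w$ and $w'$, are affine on $\cL_1\times\{y\}$ for all $y$ in an interval $Y$. Both indices represent $\succsim$ on $X$, so $w'=\psi\circ w$ for some $\psi$. For $y\in Y$, the map $\psi$ is a p.a.t. on the interval $w(X_1\times\{y\})$. For nearby $y$ these intervals share a nondegenerate interval, so the coefficients are locally constant in $y$, and hence constant on $Y$. For EU-CN, take $Y=X_2$. \qed

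\subsection*{Proof of Theorem \ref{thm:main}}

\noindent $ii)\Rightarrow i)$. Under CN, Axiom CC is vacuous, so only EU and BIB need checking. On $\hP$ they coincide, respectively, with EU-CN and with GBIB-CN for $v_1=w(\cdot,0)$ and $H_2=X_2\setminus\{0\}$. This gives WI and WC(i). Both satisfy
\begin{equation}\label{eq:kp}
V(P)=\sum_xP_1(x)\,V(x,P_{2|x}),
\end{equation}
which gives M. It also makes $V$ affine on the segment joining any $P\perp R$, which gives CC. Along any segment, $V(x,P_{2|x})$ is bounded, and it is continuous wherever $P_1(x)>0$. This gives WC(ii). A small shift keeps the points of $\supp P_1$ distinct and shifts each conditional separately, which gives WC(iii).

\medskip
\noindent $i)\Rightarrow ii)$. If CN holds, Theorem \ref{thm:cn} applies. So assume that a sensitive pair exists. Steps 1--4 above remain available. In particular, $U(x,q)$ is strictly increasing in $x$ for every $q\in\cL_2$, since each of the three representations on $\hP$ has this property. (For GFIB-CN, this is the mirror image of the monotonicity of $F$ shown above.)

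\head{Step 1: Indifferent parts of a mixture can be exchanged.}

\begin{lemma}\label{lem:replace}
If $R\sim S$, $T\perp R$ and $T\perp S$, then $\alpha T+(1-\alpha)R\sim\alpha T+(1-\alpha)S$.
\end{lemma}

\begin{proof}
(a) Suppose first that some sensitive pair $P,Q$ has $P\perp T,R,S$. By CC, the lotteries $\beta P+(1-\beta)T$ and $\beta Q+(1-\beta)T$ form a sensitive pair for each $\beta\in(0,1)$. By CC again,
\[\alpha[\beta P+(1-\beta)T]+(1-\alpha)R\ \succ\ \alpha[\beta Q+(1-\beta)T]+(1-\alpha)S.\]
Letting $\beta\to0$, and then exchanging $R$ and $S$, gives the claim.

Write $P^\epsilon=P*(\epsilon,0)$, and let $\cP^-$ be the set of lotteries with $\cone\notin\supp P_1$. By Lemma \ref{lem:U}, if $P,Q$ is sensitive then so is $P^\epsilon,Q^\epsilon$ for small $\epsilon>0$. For small $\epsilon$ the support of $P_1^\epsilon$ avoids any given finite set, except that an atom at $\cone$ stays in place. Thus the lemma holds whenever $T,R,S\in\cP^-$, and it holds in full if $\cP^-$ contains a sensitive pair. This settles the case $\cone=\infty$. For the rest of the proof, assume toward a contradiction that $\cone<\infty$ and that CN holds on $\cP^-$.

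(b) \emph{Two lotteries with the same marginals and the same conditional at $\cone$ are indifferent.} If not, there is a sensitive pair
\[\theta T+(1-\theta)R\succ\theta T+(1-\theta)S,\]
where $\theta\in(0,1)$, $T_1=\delta_{\cone}$, and $R,S\in\cP^-$ have the same marginals. For small $\epsilon$, the shifted pair $\theta T+(1-\theta)R^\epsilon\succ\theta T+(1-\theta)S^\epsilon$ is also sensitive, with $R^\epsilon\in\cP^-$ and $R^\epsilon\perp R$. By CN on $\cP^-$, we have $R\sim S$ and $R^\epsilon\sim S^\epsilon$. Apply CC with weight $1/(2-\theta)$ to the first pair and $S^\epsilon\sim R^\epsilon$. This gives
\[\frac{\theta T+(1-\theta)(R+S^\epsilon)}{2-\theta}\ \succ\ \frac{\theta T+(1-\theta)(S+R^\epsilon)}{2-\theta}.\]
Applying CC to the shifted pair and $S\sim R$ gives the reverse ranking, which is absurd.

(c) Take $P\not\sim(P_1,P_2)$, so that $\cone\in\supp P_1$. For $\lambda\in[0,1]$, put
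\[Q_\lambda=\lambda P+(1-\lambda)(P_1,P_2),\qquad q_\lambda=\lambda P_{2|\cone}+(1-\lambda)P_2.\]
All the $Q_\lambda$ have the marginals of $P$, and $q_\lambda$ is the conditional of $Q_\lambda$ at $\cone$. The function $\lambda\mapsto U(Q_\lambda)$ is continuous and not constant, so there is $\mu\in(0,1)$ near which it is not constant. Fix $\beta\in(\mu,1)$ and an interior point $x_\mu$ of $X_1$ outside $\supp P_1$. Since $U(x,q)$ is continuous and strictly increasing in $x$, for each $\lambda$ near $\mu$ there is $x_\lambda\notin\supp P_1$ with
\[R_\lambda:=(x_\lambda,q_{\lambda/\beta})\sim(x_\mu,q_{\mu/\beta})=:R_\mu.\]
Choose such a $\lambda$ with $Q_\lambda\not\sim Q_\mu$, and put $M_\nu=(1-\beta)Q_\nu+\beta R_\nu$ for $\nu\in\{\lambda,\mu\}$. By CC, $M_\lambda\not\sim M_\mu$.

The second marginal of $M_\nu$ is $(1-\beta)P_2+\beta q_{\nu/\beta}=q_\nu$, which is also its conditional at $\cone$. By (b), $M_\nu$ is indifferent to the product of its marginals. So these two products are not indifferent. Now move the source-1 outcome $\cone$ to a slightly smaller outcome outside all the supports, and mark the resulting lotteries with a prime. By continuity on $\hP$, the two products are still not indifferent. By CN on $\cP^-$, it follows that $M'_\lambda\not\sim M'_\mu$. However, $Q'_\lambda\sim Q'_\mu$ by CN on $\cP^-$, and $R_\lambda\sim R_\mu$. Two applications of the lemma within $\cP^-$ give $M'_\lambda\sim M'_\mu$, a contradiction.
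\end{proof}

\head{Step 2: Utility is additive over the outcomes of source 1.}

\begin{lemma}\label{lem:add}
There is a representation $V$ as in Lemma \ref{lem:glue}, with $C=X_2$, such that
\begin{equation}\label{eq:add}
V(\alpha P+(1-\alpha)Q)=\alpha V(P)+(1-\alpha)V(Q)\quad\text{whenever }P\perp Q.
\end{equation}
\end{lemma}

\begin{proof}
Call $P$ \emph{interior} if $U(P)$ is interior to $J$. By M, every nondegenerate lottery is interior. If $t$ is interior to $I_y$, then $t=U(p,y)$ for some $p$ whose support avoids any prescribed finite set: mix two outcomes $x,x'$ outside that set with $U(x,y)<t<U(x',y)$. By \eqref{eq:cover}, every interior lottery therefore has indifferent \emph{copies} whose source-1 supports avoid any prescribed finite set. We claim that
\begin{equation}\label{eq:dep}
\text{for interior $P\perp Q$, $U(\alpha P+(1-\alpha)Q)$ depends only on $\alpha$, $U(P)$ and $U(Q)$.}
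\end{equation}
Indeed, let $P'\perp Q'$ with $P'\sim P$ and $Q'\sim Q$. Take a copy $T\sim P$ with $T\perp Q,Q'$. By Lemma \ref{lem:replace} we may replace $P$ by $T$, then $Q$ by $Q'$, and then $T$ by $P'$.

Any two levels interior to $I_y$ are attained by lotteries $P\perp Q$ in $\cL_1\times\{y\}$. So \eqref{eq:dep} shows that these sections have the same midpoints, and hence agree. Take $V$ from Lemma \ref{lem:glue}. By \eqref{eq:dep}, equation \eqref{eq:add} holds when $U(P)$ and $U(Q)$ are interior to a common $I_y$. Call this the \emph{local case}. By \eqref{eq:cover}, it includes all pairs of levels near any given interior level.

Now let $P\perp Q$ be interior, and put $f(\alpha)=V(\alpha P+(1-\alpha)Q)$. Choose copies $P'\sim P$ and $Q'\sim Q$ so that the four source-1 supports are pairwise disjoint. For $\alpha\in(0,1)$ and small $\delta$, put
\[A=(\alpha+\delta)P+(1-\alpha-\delta)Q,\qquad A'=(\alpha-\delta)P'+(1-\alpha+\delta)Q'.\]
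By \eqref{eq:dep}, their values are $f(\alpha+\delta)$ and $f(\alpha-\delta)$. Both are near $f(\alpha)$, the value of an interior lottery. So the local case gives
\[V(\tfrac12A+\tfrac12A')=\tfrac12f(\alpha+\delta)+\tfrac12f(\alpha-\delta).\]
On the other hand, $\frac12A+\frac12A'=\alpha P''+(1-\alpha)Q''$, where $P''$ is a mixture of $P,P'$ and $Q''$ is a mixture of $Q,Q'$. The local case gives $P''\sim P$ and $Q''\sim Q$, so this value is $f(\alpha)$ by \eqref{eq:dep}. By Fact \ref{f:mid}, $f$ is affine on $[0,1]$.

For arbitrary $P\perp Q$, take sure outcomes $z,z'\in X$ whose first coordinates are distinct and lie outside $\supp P_1\cup\supp Q_1$. Apply \eqref{eq:add} to the interior lotteries $(1-\epsilon)P+\epsilon z$ and $(1-\epsilon)Q+\epsilon z'$, and let $\epsilon\to0$.
\end{proof}

By induction on the size of $\supp P_1$, the function $V$ satisfies \eqref{eq:kp}.

\head{Step 3: The representation is BIB or EU.}

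\begin{lemma}\label{lem:pexider}
If $\succsim_{2|x}\,\neq\,\succsim_{2|x'}$, then $V(x,\cdot)$ is affine on $\cL_2$.
\end{lemma}

\begin{proof}
Put $f=V(x,\cdot)$, $g=V(x',\cdot)$ and $h=V(\frac12\delta_x+\frac12\delta_{x'},\cdot)$. By \eqref{eq:kp}, $2h=f+g$. These three functions are continuous, strictly increasing transformations of expected utilities $\ell_f,\ell_g,\ell_h$, which we extend linearly to finitely supported signed measures. The indices of $\ell_f$ and $\ell_g$ are strictly increasing and are not p.a.t.'s of each other. So $\ell_f$ and $\ell_g$ are linearly independent on the signed measures of total mass zero, and we can choose such measures $d,e$ with
\[\ell_f(d)>0=\ell_g(d),\qquad \ell_g(e)>0=\ell_f(e).\]
Let $q\in\cL_2$ be any lottery whose support contains those of $d$ and $e$. Moving from $q$ along $d$ raises $f$ and leaves $g$ fixed, so $\ell_h(d)>0$. Likewise $\ell_h(e)>0$. Rescale $e$ so that $\ell_h(d)=\ell_h(e)$. For small $s$ we then have $h(q+sd)=h(q+se)$ and $h(q)=h(q-sd+se)$, that is,
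\begin{align*}
f(q+sd)+g(q)&=f(q)+g(q+se),\\
f(q)+g(q)&=f(q-sd)+g(q+se).
\end{align*}
Subtracting gives $f(q+sd)+f(q-sd)=2f(q)$. By Fact \ref{f:mix}, every interior value of $\ell_f$ is attained at such a $q$. By Fact \ref{f:mid}, $f$ is an affine function of $\ell_f$.
\end{proof}

If $\succsim_{2|x}\,=\,\succsim_2$ for all $x$, then $V(x,q)=w(x,CE_{v_2}(q))$, and \eqref{eq:kp} is a BIB representation. Otherwise, for every $x$ there is an $x'$ with $\succsim_{2|x}\,\neq\,\succsim_{2|x'}$. Lemma \ref{lem:pexider} then turns \eqref{eq:kp} into $V(P)=\sum_{x,y}w(x,y)P(x,y)$. The index $w$ is bounded by the argument that ends Step 4 of the proof of Theorem \ref{thm:cn}, so this is an EU representation.

Uniqueness follows from Step 5 of that proof. In BIB, $v_2$ is an index for $\succsim_2$, and both EU and BIB are affine on $\cL_1\times\{y\}$ for every $y\in X_2$. \qed

\end{document}
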